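\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\title[Sharp interlacing strips at every degree]{Jacobi Contacts and Sharp
Interlacing Strips at Every Degree for Centered Binomial Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
For every $d\ge4$ we find the widest vertical strip with the following
property: if an even (respectively odd) real entire function of order less
than two has its zeros in the strip, then the real quotients of its centered
binomial samples of degrees $d$ and $d+2$ interlace. For even sources the
squared half-width is $d(d+2)/(8d+4)$. For odd sources it is an explicit
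algebraic number of size $d/4+\sqrt{5d}/4+O(1)$, forced for $d\ge25$ by a
quartet of nonreal zeros. The widths proved earlier by Jin are bounded in $d$.
For nonpolynomial sources the interlacing is strict. In particular, zeros in
$|\Re u|\le h$ give strict interlacing for all $d\ge\max\{4,8h^2\}$.
\end{abstract}
\maketitle

\section{Introduction and main results}

We ask how far the zeros of an even or odd real entire function may lie from
the imaginary axis if two of its centered binomial samples, of prescribed
degrees $d$ and $d+2$, are to interlace. Jin \cite{Jin} found the best strips
that serve all odd degrees at once. They are dictated by $d=3$. Here we find
the best strip for each $d\ge4$, for both parities of the source and both
parities of $d$.

\subsection*{Centered samples and sharp widths}
The centered binomial sample of a \emph{source} $H$ is
\[
 B_d[H](z)=\sum_{j=0}^d\binom djH(j-d/2)z^j .
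\]
Let $\epsilon_1=0$ for even $H$ and $\epsilon_1=1$ for odd $H$, and write
$d=2n+\epsilon_0+\epsilon_1$ with $\epsilon_0\in\{0,1\}$. The real
\emph{quotient} $C_{H,d}$ is defined by
\[
 B_d[H](z)=z^n(z+1)^{\epsilon_0}(z-1)^{\epsilon_1}C_{H,d}(z+z^{-1}).
\]
For real polynomials $P,R$ of degrees $n,n+1$, write $P\preceq R$ if their
zeros are real and weakly interlace. Equivalently, all $R+tP$ with $t\in\R$
are real-rooted \cite{Ob}. Let $S_h=\{u:|\Re u|\le h\}$.

Three numbers govern the answer. The first two are
\[
 E_d=\frac{d(d+2)}{4(2d+1)},\qquad O_d=\frac{3d^2+2d-4}{4(2d-1)} .
\]
For the third, put $b=(d-1)(d-2)/4$ and, for $y>3/(2d-1)$,
\begin{equation}\label{curve}
\begin{gathered}
 Z(y)=\frac{2by(1+y)}{(2d-1)y-3},\qquad s(y)=\frac{5d}4-by+Z(y),\\
 \chi(y)=b(1+y)\bigl((d-\tfrac52)y-\tfrac32\bigr)
          -\bigl(Z(y)+\tfrac{d+1}2\bigr)^2 .
\end{gathered}
\end{equation}
Then set
\begin{equation}\label{Qd}
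 Q_d=\min\Bigl\{\tfrac12\bigl(s(y)+\sqrt{s(y)^2+\chi(y)}\bigr):
 \chi(y)\ge0\Bigr\}.
\end{equation}

\begin{theorem}[Sharp strips at every degree]\label{main}
Let $d\ge4$, and let $H\not\equiv0$ be an even or odd real entire function of
order less than two. Put
\[
 h_d=\sqrt{E_d}\quad(H\text{ even}),\qquad
 h_d=\sqrt{\min\{O_d,Q_d\}}\quad(H\text{ odd}).
\]
If the zeros of $H$ lie in $S_{h_d}$, then $C_{H,d}$ and $C_{H,d+2}$ have
degrees $n$ and $n+1$, their zeros lie in $[-2,2]$, and
$C_{H,d}\preceq C_{H,d+2}$.

Both widths are optimal for each $d$. In any wider strip, interlacing fails
for some polynomial source of the given parity and of degree at most five.
\end{theorem}

\begin{proposition}[Size of the odd width]\label{size}
We have $Q_d\ge E_d$ for $d\ge4$, $Q_d<O_d$ for $d\ge25$, and
\[
 Q_d=\frac d4+\frac{\sqrt{5d}}4+O(1).
\]
\end{proposition}

Numerical evaluation of \eqref{Qd} indicates that $O_d<Q_d$ for
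$4\le d\le24$. We do not use this.

For comparison, \cite[Theorem~1.1]{Jin} gives the half-widths $\sqrt{15/28}$
and $h_*\approx1.0656$ for odd $d$, both sharp at $d=3$. For even sources,
\cite[Corollary~7.5]{Jin} settles $d=5$ and, for odd $d\ge7$, places the
optimum between $1$ and $\sqrt{E_d}$. For odd sources and odd $d\ge5$,
\cite[Theorem~7.1]{Jin} gives the sufficient width
$((35-8\sqrt7)/12)^{1/2}\approx1.074$. Theorem~\ref{main} closes both gaps and
also covers even $d$. We treat the four Jacobi operators that arise from
sampling, not the other parameters $\nu$ considered in \cite{Jin}.

\subsection*{Strict and eventual interlacing}

\begin{theorem}[Strict interlacing]\label{strict}
If the source in Theorem~\ref{main} is not a polynomial, then both quotients
have simple zeros in $(-2,2)$ and they strictly interlace. In particular, this
holds for all $d\ge\max\{4,8h^2\}$ when the zeros of $H$ lie in $S_h$.
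\end{theorem}

The eventual result \cite[Theorem~1.4]{Jin} allows only finitely many zeros
off the imaginary axis, and its cutoff depends on those zeros. Here there may
be infinitely many, and the cutoff depends only on $h$.

\subsection*{The operator argument and earlier work}
From \cite{Jin} we take the Jacobi model, the factorization of a source into
real factors and quartets, and the pairing of real factors. We also take the
idea of following a first common zero along a path of operators to an input
supported at the endpoints. In \cite{Jin} that reduction rests on a positivity
condition which holds only in a strip of bounded width.

We replace this condition by a transversality lemma valid in a strip of width
of order $\sqrt d$. A second difficulty arises for odd sources at odd degree.
Near the sharp width their factors no longer preserve all interlacing pencils
rooted in the interval. We locate the exceptional inputs and show that samples
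avoid them. This step uses a one-sided variant of mesh preservation by
difference operators (see \cite{BKS}), and Stieltjes' electrostatic description
of Jacobi zeros \cite[\S6.7]{Sz}.

Section~\ref{s2} sets up the model and states the operator theorem.
Sections~\ref{s3}--\ref{s5} prove it. Section~\ref{s6} proves
Theorem~\ref{main} and Proposition~\ref{size}. Section~\ref{s7} treats
strictness and an arithmetic application.

\section{From centered samples to contacts of Jacobi blocks}\label{s2}

\subsection{The model}
Throughout, $d\ge4$ and
\[
 x=\cos^2(\vartheta/2),\quad \bar x=1-x,\quad \Delta=x\bar x,\quad
 y=\bar x/x,\quad e=2x-1=\cos\vartheta .
\]
Put $\psi_g=\cos^{\epsilon_0}(\vartheta/2)\sin^{\epsilon_1}(\vartheta/2)\,g(x)$.
Then $-\psi_g''=\psi_{Lg}$, where
\[
 L=-\Delta\partial_x^2+(\kappa_1x-\kappa_0\bar x)\partial_x+\rho^2,\qquad
 \kappa_i=\epsilon_i+\tfrac12,\quad \rho=\tfrac12(\epsilon_0+\epsilon_1).
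\]
We let $L$ act on functions of $\vartheta$ as $-\partial_\vartheta^2$. Note that
\begin{equation}\label{mono}
 Lx^j=(j+\rho)^2x^j-j(j-1+\kappa_0)x^{j-1}.
\end{equation}
\emph{Reflection} means $x\mapsto1-x$. It exchanges $\epsilon_0$ and
$\epsilon_1$.

Write $H(u)=u^{\epsilon_1}\Phi(u^2)$. For $z=\exp(\mathrm i\vartheta)$ we have
$z^{-d/2}B_d[H]=H(-\mathrm i\partial_\vartheta)(2\cos(\vartheta/2))^d$. Hence,
up to nonzero constants,
\begin{equation}\label{dict}
 C_{H,d}(4x-2)=\Phi(L)x^n,\qquad C_{H,d+2}(4x-2)=\Phi(L)x^{n+1}.
\end{equation}

A \emph{block} is an operator $T=(L-s)^2+\chi$ with real $s,\chi$. Let
$0<A<O_d$. We call $T$ an \emph{$A$-quartet} if
\[
 s\le A,\qquad 0\le\chi\le4A(A-s).
\]
Source zeros $\pm a\pm\mathrm it$ with $a^2\le A$ give such a block, with
$s=a^2-t^2$ and $\chi=4a^2t^2$. For odd $d$, we call $T$ an \emph{$A$-pair} if
$T=(L-\zeta_1)(L-\zeta_2)$ with $E_d\le\zeta_1\le\zeta_2\le A$. Both kinds are
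called \emph{$A$-blocks}. Since $O_d<3d/8+7/16$, they satisfy
\begin{equation}\label{stand}
 s<\tfrac38d+\tfrac12 .
\end{equation}
The \emph{standard path} of an $A$-block starts at $L^2$, moves $s$ to its
final value with $\chi=0$, and then moves $\chi$. It consists of $A$-blocks.

For $\xi\in(0,1)$ put $F_j(g)=T[(x-\xi)^jg](\xi)$. A \emph{contact} of $T$ is
a pair $(g,\xi)$ such that $g$ is monic of degree $n$ with zeros in $[0,1]$,
$\operatorname{ord}_\xi g\le4$, and
\[
 F_0(g)=F_1(g)=0 .
\]
Thus $Tg$ and $T(xg)$ share the zero $\xi$. The contact is \emph{binomial} if
$g$ has no zero in $(0,1)$.

\begin{theorem}[Contact exclusion]\label{op}
An $A$-block has no contacts in each of the following cases:
\begin{enumerate}
\item[(i)] $A\le E_d$;
\item[(ii)] $\epsilon_0=\epsilon_1=1$ and $A<\min\{O_d,Q_d\}$;
\item[(iii)] $d=5$ and $s\le-3/4$.
\end{enumerate}
If $(\epsilon_0,\epsilon_1)=(0,1)$, $d\ge7$ and $A<\min\{O_d,Q_d\}$, then at
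every contact all zeros of $g$ exceed $2/(d+1)$.
\end{theorem}

\subsection{Local coordinates}
Fix $\xi=\cos^2(\theta/2)$ with $0<\theta<\pi$, and evaluate $e,y$ there. Put
$c=1+e$ and $\bar c=1-e$. Let $f$ have its zeros in $[0,1]\setminus\{\xi\}$,
and let $\theta_1,\dots,\theta_m$ be the zeros of $\psi_f$ modulo $2\pi$.
Their \emph{coordinates} are
\[
 c_i=\sin\theta\,\cot\frac{\theta-\theta_i}2 .
\]
A zero at $0$ has coordinate $c$, and a zero at $\pi$ has coordinate $-\bar c$.
A zero $r$ of $f$ gives two coordinates $e+\omega$ and $e+\omega^{-1}$, where
$\omega<0$ exactly when $r<\xi$. Reflection negates $e$ and all $c_i$. Set
\[
 \phi=\sum c_i,\quad q_j=\sum c_i^j,\quad
 \delta_m=(m+\tfrac23-\tfrac43s)(1-e^2),\quad
 2\gamma=\phi^2-q_2-\delta_m .
\]
By \eqref{stand},
\begin{equation}\label{delta}
 \delta_m>\tfrac m2(1-e^2)\qquad(m\ge d).
\end{equation}

Write $\vartheta=\theta+v$ and $\tau=\tan(v/2)/\sin\theta$. Then
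\[
 \frac{\psi_f(\vartheta)}{\psi_f(\theta)}=\cos^m\frac v2\prod(1+c_i\tau),\qquad
 x-\xi=-(1-e^2)\cos^2\frac v2\;\tau(1+e\tau).
\]
For a series $R=\sum_{j\ge1}R_j\tau^j$, Taylor expansion gives
\begin{equation}\label{taylor}
 T\Bigl[\cos^{m+2}\frac v2\,R(\tau)\Bigr]_{v=0}
 =\frac3{2(1-e^2)^2}\Bigl(R_4-\frac{\delta_m}2R_2\Bigr).
\end{equation}
With Newton's identities we get $F_4(f)/f(\xi)>0$ and
\begin{equation}\label{F}
\begin{gathered}
 \frac{F_1(f)}{f(\xi)}=\frac{\phi^3-q_3-3\gamma(\phi+e)}{2(1-e^2)},\qquad
 \frac{F_2(f)}{f(\xi)}=\frac34\bigl((\phi+2e)^2-q_2-\delta_m-2\bigr),\\
 \frac{F_3(f)}{f(\xi)}=-\frac32(1-e^2)(\phi+3e).
\end{gathered}
\end{equation}
These formulas also hold for a real power $f=x^k$, with zeros counted with
real multiplicity.

The two coordinates of a zero $r<\xi$ form a \emph{left pair}. Put
$\Omega=-\omega-\omega^{-1}\ge2$. A single coordinate $-\bar c$ counts as half
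a left pair with $\Omega=2$. Summing over one left pair, define
\[
\begin{gathered}
 \varpi=-\sum c_i=\Omega-2e,\qquad
 B=\sum c_i^2+1-e^2=\varpi\Omega-(1-e^2),\\
 \Gamma=-\sum c_i^3=\varpi(\Omega^2-e\Omega+e^2-3)\ge0 .
\end{gathered}
\]
Since $\varpi\ge2\bar c$, we have $1-e^2\le c\varpi/2$. For every real $Y$,
\begin{equation}\label{pair}
 B\ge\varpi(\Omega-c/2)\ge\varpi,\qquad
 YB-\Gamma=(Y-\Omega+e)B+2\varpi-e(1-e^2).
\end{equation}
From now on, sums of $\varpi$, $B$ and $\Gamma$ run over all left pairs.

\section{Reduction to endpoint binomials}\label{s3}

In this section $T$ is an $A$-block. We write $m_0$ and $m_1$ for the orders
of vanishing of $\psi_g$ at $\vartheta=\pi$ and $\vartheta=0$.

At a contact, $\operatorname{ord}_\xi g\le1$. Indeed, orders three and four
are excluded by $F_4\ne0$. If $g=(x-\xi)^2f$ with $f(\xi)\ne0$, then
$F_2(f)=F_3(f)=0$. By \eqref{F} and \eqref{delta} this gives the false
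inequality $e^2=q_2+\delta_{d-4}+2>2e^2$.

\begin{lemma}[Transversality]\label{trans}
Let $(g,\xi)$ be a contact. Suppose that $g$ has exactly one distinct zero $t$
in $(0,1)$, and put $p=(x-t)g$. Then $(Tp)'(\xi)\ne0$.
\end{lemma}

\begin{proof}
Suppose not. Then $T[\psi_p'](\theta)=0$, where
\[
 4\psi_p'=\psi_g\bigl(-(d+2)\sin\vartheta+2m_1(1-t)\cot\tfrac\vartheta2
 +2m_0t\tan\tfrac\vartheta2\bigr).
\]

\emph{Step 1: a linear relation.}
First let $t\ne\xi$. By \eqref{taylor}, $T[\psi_g\varphi](\theta)$ is a fixed
nonzero multiple of $\Lambda(\varphi/\cos^2\frac v2)$. Here $\Lambda$ is a
linear functional on series in $\tau$ that kills $\tau^j$ for $j\ge5$, and
\[
 \Lambda(\tau^4)=1,\qquad\Lambda(\tau^3)=\phi,\qquad\Lambda(\tau^2)=\gamma .
\]
The contact equations give $\Lambda(\tau)=-e\gamma$ and
$\Lambda(1)=-c\bar c\gamma$. We have
\[
 \frac{\sin\vartheta}{\cos^2\frac v2}=\sin\theta\,(1+2e\tau-c\bar c\tau^2),
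 \qquad
 \frac{\cot\frac\vartheta2}{\cos^2\frac v2}
 =\frac{\sin\theta}{\bar c}\,\frac{(1-\bar c\tau)(1+c\bar c\tau^2)}{1+c\tau}.
\]
The values of $\Lambda/\sin\theta$ on these are $-2\gamma$ and
$(3/y-1)\gamma-4(\phi-c)/y$. The tangent term follows by reflection. With
$k=\operatorname{ord}_tg$ and $\varkappa=(1-t)/(ty)$, we obtain
\begin{multline}\label{kkt}
 2(k+1)\gamma+m_1t\bigl[(1+3\varkappa)\gamma-4\varkappa(\phi-c)\bigr]\\
 +m_0(1-t)\bigl[(1+3/\varkappa)\gamma+4(\phi+\bar c)/\varkappa\bigr]=0 .
\end{multline}
By \eqref{F} we also have
\begin{equation}\label{two}
 \phi^2-2\gamma=q_2+\delta_d,\qquad \phi^3-3\gamma(\phi+e)=q_3 .
\end{equation}
These exclude $\gamma=0$, since $|q_3|\le q_2^{3/2}$. So one of the last two
terms in \eqref{kkt} has sign opposite to $\gamma$. After reflection,
\[
 m_1\ge1,\qquad\gamma=\alpha(\phi-c),\qquad
 0<\alpha<\frac{4\varkappa}{1+3\varkappa}.
\]

If $t=\xi$, write $g=(x-\xi)f$ and $\phi^*=\phi(f)+e$. The same computation
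applies with $\varkappa=1$ and
$(\Lambda\tau^4,\Lambda\tau^3,\Lambda\tau^2)=(0,1,\phi^*)$. After reflection,
either $\phi^*=0$, or $m_1\ge1$ and $0<\phi^*<1$. In both cases
$(\phi^*+e)^2\le\max\{1,q_2(f)\}$. But $F_2(f)=0$ gives
$(\phi^*+e)^2>q_2(f)+2$. So $t\ne\xi$.

\emph{Step 2: the range $\alpha\le1$.}
Let $q_j'=q_j-c^j$, $\sigma=c-\alpha$, $\Psi=\phi-\alpha$ and
$\nu=3\alpha(\alpha-1)$. Then \eqref{two} becomes
\begin{equation}\label{cube}
 \Psi^2=\sigma^2+q_2'+\delta_d,\qquad
 \Psi^3-\sigma^3-q_3'=\nu(\Psi-\sigma).
\end{equation}
By the first equation, $\Psi^3-\sigma^3-q_3'$ and $\Psi-\sigma$ both have the
sign of $\Psi\ne0$. Hence $\nu>0$, so $1<\alpha<4/3$ and $\varkappa>1$. Thus
$t<\xi$. All coordinates other than the $m_1$ copies of $c$ therefore lie in
left pairs, and there is at least one whole pair.

\emph{Step 3: the case $\Psi<0$.}
Put $Y=-\Psi$, $\eta=\alpha-1\in(0,\frac13)$ and $\varsigma=-\sigma=\eta-e$.
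By \eqref{delta} and \eqref{cube},
\begin{equation}\label{hump}
 Y^2-\varsigma^2\ge\sum B+\tfrac12(1-e^2),\qquad
 0<Y-\varsigma\le\sum\varpi ,
\end{equation}
and
\begin{equation}\label{hump2}
 \sum(YB-\Gamma)\le(\nu-\varsigma^2)(Y-\varsigma)\le N\sum\varpi,\qquad
 N=\max\{0,\tfrac{11}9+\tfrac23e-e^2\}.
\end{equation}
On the other hand, with $e_+=\max\{e,0\}$, \eqref{pair} gives
\[
 YB-\Gamma-N\varpi\ge(Y-\Omega+e)B+\bigl(2-\tfrac12e_+(1+e)-N\bigr)\varpi .
\]
The last bracket is at least $1/9$, and it exceeds $1/4$ if $e\le1/2$. The
lower bounds for $Y$ that follow are derived for whole pairs. They increase
with $\Omega$, so they also apply to half pairs.

If $e\le1/2$, then $\delta_d\ge2(1-e^2)$ gives
$Y^2\ge\varsigma^2+\varpi\Omega\ge(\Omega-e)^2-2/9$. Hence
$Y\ge\Omega-e-1/(8(\Omega-e))$, and so $(Y-\Omega+e)B\ge-\varpi/6$.

If $e\ge1/2$, then \eqref{hump} and $B\ge\varpi$ give
\begin{align*}
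 Y^2-Y&\ge\varsigma^2-\varsigma+\varpi(\Omega-1)-\tfrac12(1-e^2)\\
 &=(\Omega-e)(\Omega-e-1)+(2e-\eta)(1-\eta)-\tfrac12(1-e^2).
\end{align*}
Since $4/9>3/8$, it follows that $Y\ge\Omega-e$.

In both cases $YB-\Gamma>N\varpi$ for every pair, contrary to \eqref{hump2}.

\emph{Step 4: the case $\Psi>0$.}
Put $M=m_1c$, so that $\phi=M-\sum\varpi\le M-2\bar c$. Now $\phi>c$, so
$m_1\ge2$. From \eqref{delta}, \eqref{pair} and \eqref{two},
\begin{equation}\label{well}
 2\gamma\le\phi^2+(2-c/2)\phi-3M,\qquad 3\gamma(\phi+e)\ge\phi^3-c^2M .
\end{equation}
Insert $cM\le q_2\le\phi^2-2\gamma$ and $\alpha<4/3$ in the second inequality,
and $\alpha>1$ in the first. This gives
\[
 (\phi-2)^2<4c/3,\qquad\phi^2-c\phi/2+2c>3M .
\]
With $M\ge\phi+4-2c$ we get $\phi^2-(3+c/2)\phi+8c-12>0$. For $c\le1.6$ this
quadratic is negative on $[c,3.5]$, which contains $\phi$. So $c>1.6$. If
$m_1\ge3$, then $\phi^2>0.8\phi+11.2$, which is incompatible with
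$\phi<2+\sqrt{8/3}$. So $M=2c$.

Put $r=\phi-c\le3c-4$. Eliminating $\gamma$ from \eqref{well}, and then using
$\gamma<4r/3$ in its second inequality, we find
\begin{align*}
 r^3+(\tfrac92c+3)r^2+(\tfrac92c^2-\tfrac92c-6)r+5c^3-\tfrac{51}2c^2+12c&\ge0,\\
 r^3+(3c-4)r^2+(3c^2-8c+4)r-c^3&<0 .
\end{align*}
The first polynomial is convex in $r\ge0$ and negative at $r=0$. At $r=1.54$
it is convex in $c\in[1.6,2]$, with endpoint values below $-0.3$ and $-1.2$.
So $r>1.54$, and hence $c>1.84$. In that range the second polynomial increases
with $r$. At $r=1.54$ it increases with $c$, and at $c=1.84$ it exceeds
$0.15$. This is a contradiction.
\end{proof}

Write $T=\sum_{j=0}^4t_j(x)\partial_x^j$ and $\kappa=\kappa_1$. Then
$t_4=\Delta^2$, $t_3\sim-2(\kappa+1)\bar x$ as $x\to1$, and
\begin{equation}\label{end}
 t_2(1)=\kappa(\kappa+1),\qquad
 t_1(1)=\kappa(1+2\rho+2\rho^2-2s)>-\kappa(\kappa+1)n,\qquad t_0\ge0 .
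\end{equation}
The middle inequality follows from \eqref{stand}. For pairs, the last one
follows from $\rho^2=1/4<E_d$.

\begin{proposition}[Reduction]\label{red}
Let $\mathcal Z$ be the set of contacts along a standard path, parametrized by
the time, the zeros of $g$, and $\xi$. Every nonempty open and closed subset
of $\mathcal Z$ contains a binomial contact.
\end{proposition}

\begin{proof}
\emph{The operator $L^2$ has no contacts.} Otherwise choose $\ell\ne0$ of
degree at most one such that $L^2[\ell g]$ has a multiple zero at $\xi$. The
trigonometric polynomial $\psi=\psi_{\ell g}$ has at most two nonreal zeros
per period, and it vanishes to order at most five at $\theta$. So for some
$1\le j\le4$, $\psi^{(j)}$ has multiple zeros at $\pm\theta$ while
$\psi^{(j-1)}$ does not vanish there. By Rolle's theorem this differentiation
gains at least four real zeros per period, and no differentiation loses any.
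That is impossible.

\emph{The set $\mathcal Z$ is compact.} Suppose first that $\xi$ stays away
from $0$ and $1$. A real-rooted $f$ with a zero within $\varepsilon$ of $\xi$
satisfies $f^2\le\varepsilon^2(f'^2-ff'')$ at $\xi$. Hence
$|f|\le\varepsilon|f'|+\varepsilon^2|f''|$ there. If $g$ has three zeros that
close to $\xi$, then
\[
 |g|+|g'|+|g''|=O(\varepsilon)\bigl(|g'''|+|g''''|\bigr)\quad\text{at }\xi .
\]
For small $\varepsilon$, the equations $F_0=F_1=0$ then force
$\operatorname{ord}_\xi g\ge5$. So an interior limit of contacts has order at
most two, and is a contact.

Next suppose $\xi\to1$; the case $\xi\to0$ is its reflection. Let $r_i$ be
the zeros of $g$, and put $a_i=(\xi-r_i)/(1-\xi)\ge-1$. The contact equations
say that $\prod(\partial_v+a_i)P$ has a multiple zero at $v=0$, where
\[
 P(v)=\sum_jt_j(\xi)(1-\xi)^{2-j}v^j\longrightarrow
 v^2\bigl(v^2-2(\kappa+1)v+\kappa(\kappa+1)\bigr).
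\]
The limit has one double and two simple real zeros. If some $a_i$ stays
bounded, then $(\partial_v+a_i)P$ eventually has only simple real zeros. The
remaining factors preserve this property, a contradiction. So along a
subsequence all $a_i\to+\infty$. Then
\[
 \frac{F_1(g)}{g(\xi)}=t_1(\xi)+\bigl(2\kappa(\kappa+1)+o(1)\bigr)
 \sum\frac1{\xi-r_i},
\]
which is eventually positive by \eqref{end}. This proves compactness.

\emph{Conclusion.} In the given subset take the earliest time, which is
positive. At that time take a contact with the fewest zeros in $(0,1)$, and
suppose it has such a zero $r_i$. Put $g_i=g/(x-r_i)$. If $Tg_i(\xi)=0$, we
could move $r_i$ to an endpoint through contacts. So $Tg_i(\xi)\ne0$ for each
interior zero.

By the implicit function theorem and the minimality of the time, the map
$(Tg(\xi),T(xg)(\xi))$ has rank less than two as a function of $\xi$ and the
interior zeros. Hence some $\ell\ne0$ of degree at most one satisfies
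\[
 (T[\ell g])'(\xi)=0,\qquad 0=T[\ell g_i](\xi)=\ell(r_i)\,Tg_i(\xi).
\]
All interior zeros therefore equal the zero of $\ell$. This contradicts
Lemma~\ref{trans}.
\end{proof}

\section{Contacts of endpoint binomials}\label{s4}

Where $g\ne0$, conjugation gives
$g^{-1}\circ L\circ g=-\Delta\partial_x^2-w\partial_x+V$, with
\begin{equation}\label{V}
 w=2\Delta\frac{g'}g+\kappa_0\bar x-\kappa_1x,\qquad
 V=\frac{Lg}g=\frac14-\frac{w'}2-U,\qquad
 U=\frac{w^2+2ew+3/4}{1-e^2}.
\end{equation}
Put $D=d+1$. The next bound is a case of the calculation behind
\cite[Theorem~3.2]{Jin}.

\begin{lemma}\label{lin}
Let $g$ have degree $n$ and zeros in $[0,1]$. If $w(\xi)=0$ with $0<\xi<1$,
then $V(\xi)\ge E_d$. If also $m_0,m_1\ge1$, then $V(\xi)\ge O_d$.
\end{lemma}

\begin{proof}
Put $D'=-w'(\xi)$. Differentiating $w$, $w/x$ and $w/\bar x$ term by term
gives $D'\ge D$, $\xi D'\ge m_0+\frac12$ and $(1-\xi)D'\ge m_1+\frac12$. With
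$a=1/2$ or $a=3/2$ in the two cases,
\[
 V(\xi)\ge\frac{D'}2+\frac14-\frac{3D'^2}{16a(D'-a)} .
\]
This increases with $D'$. At $D'=D$ it equals $E_d$ or $O_d$, respectively.
\end{proof}

Now let $\psi_g=\pm\cos^{m_0}(\vartheta/2)\sin^{m_1}(\vartheta/2)$ with
$m_0+m_1=d$. Real exponents are allowed in the formulas. Then
\[
 w=m_0+\tfrac12-Dx,\qquad
 V=\frac{d^2}4-\frac{m_0(m_0-1)}{4x}-\frac{m_1(m_1-1)}{4\bar x}.
\]
With $Z=s-V-D/2$, squaring the conjugated operator gives
\begin{equation}\label{Fb}
\begin{aligned}
 F_0/g&=(Z+D/2)^2+\chi-wV'-\Delta V'',& F_1/g&=2(wZ-\Delta V'),\\
 F_2/g&=2w(w-e)-4\Delta(1+D/2-Z),& F_3/g&=12\Delta(w-e).
\end{aligned}
\end{equation}
When $F_0=0$ we have
\begin{equation}\label{Xi}
 \Xi_A:=\chi-4A(A-s)=wV'+\Delta V''+4AV-(Z+D/2-2A)^2 .
\end{equation}
Every $A$-block has $\Xi_A\le0$. Also, $\Xi_A$ decreases in $A$ for
$A\ge\max\{s,0\}$.

\begin{lemma}\label{inner}
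At a binomial contact of an $A$-block, $wV'>0$.
\end{lemma}

\begin{proof}
Suppose $wV'\le0$. Since $V''<0$, the equation $F_0=0$ gives
$(V-s)^2+\chi<0$. So $T$ is a pair and $\zeta_1<V<\zeta_2$. By concavity,
$V(\xi)$ is at least the value of $V$ at the zero of $w$. If $m_0,m_1\ge1$,
this contradicts Lemma~\ref{lin}.

Otherwise we may take $m_1=0$. Then $V'>0$, $w\le0$ and
$V-E_d=|w|xV'/(d+\frac12)$. But
$(V-\zeta_1)(\zeta_2-V)=(|w|+2\bar x)V'$. Thus $\zeta_2-V>d+\frac12$, which is
impossible.
\end{proof}

After reflection we may therefore assume $w>0$ and $V'>0$. Then $Z>0$ and
$m_0\ge2$.

\begin{lemma}[Comparison of endpoint patterns]\label{outer}
Let $m_0,m_1\ge0$ be integers. Suppose that $F_0=F_1=0$, $w>0$, $V'>0$ and
$s\le A$, where $A>0$. Then $\Xi_A>0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $m_1=1$ and $A<Q_d$;
\item[(b)] $A\le E_d$;
\item[(c)] $m_1\ge1$, $A<\min\{O_d,Q_d\}$, and either $d\ge7$ or $m_0=m_1=3$;
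\item[(d)] $d=5$, $A\le9/4$ and $s\le-3/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: $m_1=1$.} Here the equations $F_0=F_1=0$ are exactly
\eqref{curve}. We have $s'(y)<0$, and $\chi(y)\to+\infty$ as $y\to\infty$. If
$\chi(y)\ge0$, then (a) follows from the definition of $Q_d$. If $\chi(y)<0$,
then some larger $y$ has $\chi=0$ and $s<A$, which gives $Q_d\le A$. This
proves (a).

\emph{Step 2: $m_1=0$.} With $b=d(d-1)/4$, we have $Z=by/w$ and
\begin{equation}\label{zero}
\begin{gathered}
 s=\tfrac14(3d+2)-by(1-1/w),\\
 \Xi_A=b\bigl[(d-\tfrac32)y^2+(d-2-4A)y-\tfrac12\bigr]+Ad-(Z+D/2-2A)^2 .
\end{gathered}
\end{equation}
For (b) we may enlarge $A$ to $D/4$. The function $w$ increases with $y$, and
it equals $9/4$ at $y_1=11/(4d-7)$. Since $\frac59by_1<(2d+1)/4$, the
condition $s\le D/4$ forces $y>y_1$. Hence $Z\le11b(1+y)/(9D)$, and
\[
 \frac{\Xi_A}b\ge(d-\tfrac32)y^2-3y+\frac12+\frac2{d-1}
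 -\frac{121b}{81D^2}(1+y)^2 .
\]
The right side increases for $y\ge y_1$. At $y_1$ it equals
\[
 \frac{y_1(y_1-1)}4+\frac12+\frac{8y_1}{11+3y_1}
 -\frac{121+110y_1+21y_1^2}{324}\ge-\frac1{16}+\frac12-\frac38>0,
\]
where we used $y_1\le11/9$.

For (d) take $A=9/4$. Then $Z=10y(1+y)/(11y-1)>\frac{10}{11}(y+\frac{12}{11})$,
and $s\le-3/4$ forces $y>1.46$. So $3/2<Z\le y+1$, and
$\Xi_A\ge16.5y^2-29y+8.5>0$.

\emph{Step 3: a unimodal function.} Let $m_1\ge1$. Keep $s$ fixed, and put
\[
 K=D-\tfrac34-s,\qquad v=Z+1-D/2,\qquad W=U-\tfrac34 .
\]
Then $U=D/2+K+v$. By \eqref{stand} and $Z>0$, we have $K>(5D-7)/8$ and
$K+v>0$. Differentiating the formula for $U$ in \eqref{V} gives
\[
 \Delta V'=w(D/2-1)-e(U-D/2),\qquad \Delta V''=2eV'-2U-D^2/2+2D .
\]
Therefore
\begin{equation}\label{par}
 w=\lambda(K+v),\qquad e=-\lambda v,\qquad
 \lambda=\Bigl(\frac W{K^2-v^2/4+v^2W}\Bigr)^{1/2},\qquad v<2K,
\end{equation}
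and
\[
 \chi=\mathcal X(K,v):=\frac{16(K^2-v^2)}{4K^2-v^2}ZW-2W-\frac32
 -\Bigl(Z+\frac D2\Bigr)^2-\frac{D^2}2+2D .
\]
Conversely, each $v\in(-K,2K)$ gives through \eqref{par} a solution of
$F_0=F_1=0$. Its exponents $m_1=D\bar x-w-\frac12$ and $m_0=d-m_1$ are real
and depend continuously on $v$.

Since $D(1-e^2)=2(1+e)(w+m_1+\frac12)$, we have
\begin{align*}
 (1-e^2)(U-D/2)&\le(w-\tfrac32)(w+\tfrac12+e)&&\text{if }m_1\ge1,\\
 (1-e^2)(U-3D/4)&\le(w-\tfrac32)(w+e/2)&&\text{if }m_1\ge0 .
\end{align*}
For $v\le-2K/5$ we have $e>0$ and $w<3/2$. So the first inequality shows that
the given $v$ exceeds $-2K/5$. At $v=-2K/5$ we have $U>3D/4$, so the second
shows that $m_1<0$ there. Thus, decreasing $v$, we reach a value $v_1>-2K/5$
at which $m_1=1$, or at which $m_1=0$, as we please. In either case $Z>0$ at
$v_1$, because $wZ=\Delta V'>0$.

The function $\mathcal X(K,\cdot)$ is unimodal on $[v_1,2K)$. Indeed, for
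$v_1\le v\le0$ the factor in front of $ZW$ increases and is at least $7/2$.
Hence $\partial_v\mathcal X\ge\frac72W-2-D>0$ there. For $v>0$,
\[
 \mathcal X=\mathcal X(K,0)+(2D+4K-7)v+3v^2-\frac{12v^2ZW}{4K^2-v^2}.
\]
The last fraction is a power series in $v$ with nonnegative coefficients. So
$v^{-1}\partial_v\mathcal X$ decreases, which proves unimodality.

Steps 1 and 2 give $\mathcal X>4A(A-s)$ at $v_1$, if we choose $m_1=1$ for (c)
and $m_1=0$ for (b) and (d). It remains to prove the same inequality at some
point of $[v,2K)$.

\emph{Step 4: the other end.} If $v>2K/3$, then $m_0\ge2$ and \eqref{par} give
\begin{equation}\label{feas}
 W(3v-2K)\bigl((2D-7)v-2K\bigr)\le(D-5)^2(K^2-v^2/4).
\end{equation}
Suppose this fails at $(K_0,v_0)$, where $\varrho=v_0/K_0\in[0.7,0.8]$. After
division by $K^2$, the left side increases with $K$ and with $v/K$, while the
right side does not. So $K\ge K_0$ implies $v<\varrho K$. Along that ray,
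\begin{equation}\label{ray}
 \frac{d}{dK}\mathcal X(K,\varrho K)\ge1.37W+1.48Z-3.6-0.8D,
\end{equation}
whereas $4A(A-s)$ has derivative $4A$ in $K$.

For $d=7+j$ with $j\ge0$, take
\[
 K_0=4.23+0.6j,\qquad v_0=3.06+0.475j .
\]
Since $A\le O_d\le3.02+0.4j$, we have $K\ge K_0$ and $A-s\le K-K_0$. At
$(K_0,v_0)$ we have $W=10.54+1.575j$ and $Z=6.06+0.975j$. Expanding and
rounding coefficients down, the left side of \eqref{feas} exceeds the right
side by at least $4.8+4.2j+1.8j^2+0.4j^3+0.03j^4$. Similarly,
\[
 (K_0^2-v_0^2/4)\,\mathcal X(K_0,v_0)\ge5.2+18j+5.7j^2+0.55j^3+0.013j^4 .
\]
The right side of \eqref{ray} is at least $13.4+2.8j>4A$. This proves (b) and
(c) for $d\ge7$.

For $d=4,5,6$, take $K_0=0.7D$ and $\varrho=3/4$. Then \eqref{feas} fails. The
values $\mathcal X(K_0,v_0)$ exceed $2.5$, $7.5$ and $14$, and the right side
of \eqref{ray} exceeds $9$, $12$ and $15$, respectively. This proves (b), since
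$E_d\le0.3D-0.75$. It also proves (d), where $K\ge6$ and
$7.5+12(K-4.2)>9(K-3)$.

Finally, if $m_0=m_1=3$, then $v=2K/5$ and $K\ge3.6$. Here
$\mathcal X=1.8K^2+8.5K-29.4375>11(K-3.6)\ge4A(A-s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{op}(i)--(iii)]
By Proposition~\ref{red} and Lemma~\ref{inner}, it suffices to exclude
binomial contacts with $w,V'>0$ along the standard path. For (i), use
Lemma~\ref{outer}(b). In (ii) both exponents are odd, so (a) or (c) applies.
For (iii), use (b) on the first leg of the path and (d) on the second.
\end{proof}

\section{The exceptional contacts at odd degree}\label{s5}

Let $d\ge7$ be odd and $A<\min\{O_d,Q_d\}$. We reflect, so that
$(\epsilon_0,\epsilon_1)=(1,0)$. Call a contact \emph{exceptional} if
\begin{equation}\label{exc}
 \text{all zeros of $g$ lie in }[0,\xi),\qquad F_2(g)>0,\qquad F_3(g)>0,
 \qquad1-\xi>2/D .
\end{equation}
The last assertion of Theorem~\ref{op} follows once we show that every contact
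is exceptional.

\begin{lemma}\label{A}
Let $f$ be a monic polynomial with zeros in $[0,\xi)$, or a real power of $x$.
Suppose that its degree is at least $n-1$ and that $F_2(f),F_3(f)\ge0$. Then
$F_3(f)>0$. If $F_2(f)=0$, then $F_1(f)<0$.
\end{lemma}

\begin{proof}
All $m\ge d-2\ge5$ coordinates lie in left pairs. Put
$Y=-\phi-2e=\sum\varpi-2e$. By \eqref{F} and \eqref{delta}, we have $Y\ge e$
and $Y^2\ge\sum B+1+e^2$. So $Y>1$ and $F_3(f)>0$. Since each pair has
$B\ge1-e^2$, we also have $Y^2\ge(\Omega-e)^2+1$ for every pair.

If $F_2(f)=0$, then $\gamma=1+2e^2+2eY$. By \eqref{F} and \eqref{pair},
\begin{align*}
 -2(1-e^2)\frac{F_1(f)}{f(\xi)}&=Y^3-3Y-3e+2e^3-\sum\Gamma\\
 &\ge e+\sum\bigl[(Y-\Omega+e)B+e^2\varpi-e(1-e^2)\bigr].
\end{align*}
For $e\le0$, each bracket exceeds $|e|$. For $e>0$, we have
$Y-\Omega+e\ge1/(3(\Omega-e))$ and $B\ge\frac34(\Omega-e)\varpi$. Each bracket
is then at least $\varpi/4-e(1-e)\varpi/2>0$.
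\end{proof}

Let $\nabla f(k)=f(k+1)-f(k)$. Call a quartic $f$ with positive leading
coefficient \emph{spaced} if the largest real zeros $\lambda_j$ of $\nabla^jf$
exist for $0\le j\le3$, and $\lambda_j>\lambda_{j+1}+1$ for $j\le2$.

\begin{lemma}\label{spaced}
Let $f$ be spaced. Then $f(k+1)+\varepsilon\nabla f(k)$ is spaced for every
$\varepsilon\ge0$. Moreover, $f(0)=f(1)=0$ is incompatible with
$\nabla^2f(0),\nabla^3f(0)>0$.
\end{lemma}

\begin{proof}
For a polynomial $R$ of degree at most four,
$R'(k+1)=(1+\frac12\partial+\frac1{12}\partial^2)\nabla R(k)$. By downward
induction on $j$, all derivatives of $\nabla^jf$ of positive order are
nonnegative on $[\lambda_{j+1}+1,\infty)$. Hence
\[
 \nabla^jf(\lambda_{j+1})=\nabla^jf(\lambda_{j+1}+1)<0\qquad(j\le2).
\]
So the $j$th difference of the new polynomial is negative at $\lambda_{j+1}$
for $j\le2$. It is positive beyond $\lambda_j-1$ for $j\le3$. This proves the
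first assertion.

For the second, the two positivity assumptions give $0>\lambda_3$ and then
$0>\lambda_2$. The cubic $\nabla f$ is convex beyond $\lambda_3+1$ and
negative at $\lambda_2$. So $\nabla f(0)=0$ forces $\lambda_1=0$, and then
$f(0)<0$.
\end{proof}

\begin{lemma}\label{wall}
No contact with $1-\xi=2/D$ satisfies the first three conditions in
\eqref{exc}.
\end{lemma}

\begin{proof}
Consider the quartic $f(k)=T(x^k)(\xi)/\xi^k$. Multiplying the input by
$(x-r)/(\xi-r)$, with $0\le r<\xi$, performs the operation of
Lemma~\ref{spaced} with $\varepsilon=r/(\xi-r)$. So it suffices to show that
$f$ is spaced.

The difference $\nabla^jf(k)$ has the sign of $F_j(x^k)$. This is given by
\eqref{Fb} with $m_1=0$ and with $d$ replaced by $2k+1$. Evaluate at $x=\xi$,
and put $z=(2k+2)\bar x=w+\frac12$. Then $k=n$ corresponds to $z=2$. We have
$\bar x\le1/4$ and $s\le A<A':=4/(5\bar x)$.

The point $\lambda_3+1$ corresponds to $z=3/2$. At $z=2$,
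\[
 F_2(x^n)/(2\xi^n)\le-0.65+1.9\bar x+2.5\bar x^2<0 .
\]
So $\lambda_2>n>\lambda_3+1$. Lemma~\ref{A} gives
$\nabla f(\lambda_2+1)=\nabla f(\lambda_2)<0$, so $\lambda_1>\lambda_2+1$. It
remains to show that $f(\lambda_1)<0$.

At $k=\lambda_1$ we have $F_1=0$ and $z>2$. Put
\[
 P=\frac{(z-\bar x)(z-2\bar x)}{4x}=\frac{z^2+y\,(z(z-3)+2\bar x)}4 .
\]
The first formula in \eqref{zero} reads
$s\bar x=\frac34z-\frac14\bar x-P(1-1/w)$. For $2\le z\le3$ this is at least
\[
 \tfrac34z-\tfrac1{16}-\tfrac35\bigl(\tfrac14z^2+\tfrac1{24}\bigr)
 \ge\tfrac{13}{16}>\tfrac45 .
\]
So $z=3+t$ with $t>0$, and $z^2/4\le P\le w(4z-1)/12$.

The right side of \eqref{Xi} for $A'$, multiplied by $\bar x^2$, equals
\[
 P\bigl(w-3.2+(w-2)y\bigr)+0.8(z-\bar x)-(P/w+z/2-1.6)^2 .
\]
Since $P(w-2)y>0.8\bar x$, this is at least
\[
 \frac{z^2t}4-\frac{7w(4z-1)}{120}+0.8z-\frac{25}{36}(z-2)^2
 \ge0.1+0.4t+0.5t^2>0 .
\]
Hence the value of $\chi$ that would make $F_0$ vanish exceeds $4A'(A'-s)$,
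and so it exceeds the actual $\chi$. Thus $f(\lambda_1)<0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{op}]
Along a standard path, the exceptional contacts form an open subset of
$\mathcal Z$. This subset is also closed. Indeed, suppose a limit had
$g=(x-\xi)f$. Then $f(\xi)\ne0$, $F_1(f)=F_2(f)=0$ and $F_3(f)\ge0$, contrary
to Lemma~\ref{A}. The same lemma, applied to $g$, keeps $F_2(g)$ and $F_3(g)$
positive. Lemma~\ref{wall} keeps $1-\xi>2/D$.

By Lemmas~\ref{inner} and \ref{outer}(c), a binomial contact has $g=x^n$ and
$w>0$. By \eqref{zero} and \eqref{stand}, $by(1-1/w)>3d/8$. This fails for
$w\le2$, where $y\le5/(2d-3)$. So $w>2$, which gives $1-\xi>2/D$ and $F_3>0$.
With $z=w+\frac12$, we also have
\[
 \frac{F_2}{2g}=w(w-2)-\frac12+\bar x(2w-2x+z)
 +\frac{(z-\bar x)(z-2\bar x)}{2w}>0 .
\]
So every binomial contact is exceptional. By Proposition~\ref{red}, the set of
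nonexceptional contacts is empty.
\end{proof}

\section{Source assembly and sharpness}\label{s6}

\subsection{An invariant class}
For $p$ of degree $n+1$ with zeros $x_1\le\dots\le x_{n+1}$, put
$p_i=p/(x-x_i)$. Call a linear factor $L-\zeta$ \emph{safe} if $\zeta<E_d$, or
if $\epsilon_0=\epsilon_1=1$ and $\zeta<O_d$.

\begin{lemma}\label{pres}
Let $p$ have simple zeros in $(0,1)$. Let $T$ be a safe factor, or an
$A$-block along whose standard path no $p_i$ has a contact. Then $Tp$ has its
zeros in $(0,1)$, and every $Tp_i$ strictly interlaces it.
\end{lemma}

\begin{proof}
For a safe factor use the straight path from $L$. By Rolle's theorem in
$\vartheta$, $L$ does not decrease the number of zeros in $[0,1]$ of a
nonconstant polynomial. So at the start of either path the image of $p$ has
its zeros in $[0,1]$. The images of $(x-t)p_i$ are real-rooted for all real
$t$, which gives weak interlacing there. Degrees are retained along the path,
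since $O_d<d^2/4$. By continuity it suffices to exclude endpoint zeros of $Tp$
and interior common zeros.

Put $z_i=1/(1-x_i)\ge1$. For a block, \eqref{end} gives
\[
 \frac{Tp(1)}{p(1)}=t_0+t_1(1)\sum_iz_i+t_2(1)\sum_{i\ne j}z_iz_j>0 .
\]
For a safe factor this ratio is at least $\rho^2+\kappa_1(n+1)-\zeta>0$. The
endpoint $0$ is treated by reflection.

For a block, an interior common zero is a contact of $p_i$. For a safe factor,
it forces $p_i(\xi)\ne0$, $w(\xi)=0$ and $V(\xi)=\zeta$, contrary to
Lemma~\ref{lin}.
\end{proof}

Let $\mu=(d+2)^2/4$. Let $\mathcal S$ consist of the polynomials $p$ of degree
$n+1$, with positive leading coefficient and zeros in $[0,1]$, for which
$(\mu-L)p$ is a nonnegative combination of the $p_i$. The nonzero such
combinations are exactly the polynomials $P\preceq p$ of degree $n$ with
positive leading coefficient.

By \eqref{mono}, $(\mu-L)x^{n+1}$ is a positive multiple of $x^n$. So
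$x^{n+1}\in\mathcal S$, and by \eqref{dict} our aim is to prove
$\Phi(L)x^{n+1}\in\mathcal S$.

\begin{lemma}\label{left}
If $(\epsilon_0,\epsilon_1)=(0,1)$, $d\ge7$ and $p\in\mathcal S$, then
$x_2\le2/D$.
\end{lemma}

\begin{proof}
The function $-Lp/p$ has at most simple poles, with nonnegative residues. So
$p(1)\ne0$, and each zero $x_i>0$ is simple and satisfies
\[
 \sum_{j\ne i}\frac2{x_i-x_j}+\frac{\kappa_0}{x_i}-\frac{\kappa_1}{1-x_i}\ge0 .
\]
Equality holds for the zeros $x_i^*=\sin^2\frac{(2i-1)\pi}{2(d+2)}$ of the
eigenpolynomial of $L$. Suppose $\max_i(x_i-x_i^*)>0$. At a maximizing index,
every term is at most its value for $x^*$, and the last two are strictly
smaller. This is impossible. So
$x_2\le\sin^2\frac{3\pi}{2(d+2)}\le\frac2{d+1}$.
\end{proof}

\begin{proposition}\label{inv}
Safe factors map $\mathcal S$ into itself. So do the $A$-blocks in all four
cases of Theorem~\ref{op}.
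\end{proposition}

\begin{proof}
Approximate $p\in\mathcal S$ by polynomials with simple zeros in $(0,1)$. In
the last case of Theorem~\ref{op}, keep $x_2\le2/D$, as Lemma~\ref{left}
allows. Then each $p_i$ has a zero at most $2/D$. So Theorem~\ref{op} and
Lemma~\ref{pres} apply in all cases. In the limit, $Tp$ has its zeros in
$[0,1]$ and $Tp_i\preceq Tp$. Finally, $(\mu-L)Tp=T(\mu-L)p$ is a nonnegative
combination of the $Tp_i$.
\end{proof}

For $\zeta<d^2/4$ and $j=n,n+1$, the polynomial $(L-\zeta)x^j$ has just one
nonzero root,
\[
 r_j=\frac{j(j-1+\kappa_0)}{(j+\rho)^2-\zeta}.
\]
Clearing denominators gives
\begin{equation}\label{seed}
 r_n\le r_{n+1}\iff
 \zeta\le\begin{cases}E_d,&\epsilon_1=0,\\O_d,&\epsilon_1=1.\end{cases}
\end{equation}
In this range $r_{n+1}<1$, so $(L-\zeta)x^{n+1}\in\mathcal S$.

\subsection{Odd sources at degree five}

\begin{lemma}\label{five}
Let $d=5$, $\epsilon_1=1$ and $A<\min\{9/4,Q_5\}$. Let $\Phi(L)$ be a product
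of factors $L-\zeta$ with $E_5\le\zeta\le A$ and of $A$-quartets with
$s>-3/4$. Then $\Phi(L)x^3\in\mathcal S$.
\end{lemma}

\begin{proof}
For $\deg\Phi\le1$, use \eqref{seed}. For $\deg\Phi=2$, the input $x^2$ has no
contact along the standard path, by Lemmas~\ref{inner} and \ref{outer}(a). The
proof of Lemma~\ref{pres} then applies to $p=x^3$, because $0$ is always a
simple zero of $Tx^3$ and never a zero of $Tx^2$.

Let $\deg\Phi\ge3$, and consider the multiplicative quantities
\[
 \alpha=\frac{\Phi(9/4)}{\Phi(25/4)},\qquad
 \beta=\frac{\Phi(1/4)}{\Phi(25/4)},\qquad
 q=\frac{\Phi(25/4)}{\Phi(49/4)} .
\]
A linear factor has $0<\alpha\le\frac4{15}$, $\beta=\frac12(3\alpha-1)$ and
$0<q<\frac12$. A quartet has $0<\frac94-s<3$ and $0\le\chi\le9(\frac94-s)$.
This gives
\[
 0<\alpha\le\tfrac9{19},\qquad0\le\beta\le\tfrac7{19},\qquad
 0<q<\tfrac25,\qquad\alpha-\beta<\tfrac16 .
\]
It follows that the product satisfies
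\[
 0<\alpha<0.225,\qquad-\tfrac15<\beta<0.14,\qquad 0<q<\tfrac15,\qquad
 q<\tfrac4{25}\ \text{ if }\beta>0 .
\]

We claim also that $6\alpha-5\beta<1.1$. If there is a linear factor, with
ratio $\alpha_1$, then
$6\alpha+5|\beta|\le\frac{54}{19}\alpha_1+\frac{35}{38}(1-3\alpha_1)<1$.
Otherwise $\beta\ge0$, and we may assume $\alpha>1/6$. Then there are exactly
two quartets, and $\beta_1\ge\alpha_1(1-\alpha_2)\ge\alpha_1/2$. The same holds
for the second. So $\beta\ge\alpha/4$, which proves the claim.

In the variable $t=4x-1\in[-1,3]$, the two monic quotients are
\[
 P=t^2-t-1+3\alpha t+2\beta,\qquad
 R=t^3-2t^2-t+1-q(6\alpha t+5\beta)+5qP .
\]
The bounds above give $P(-\frac45),P(2)>0$ and $P(0),P(1)<0$. So $P$ has zeros
$-r\in(-\frac45,0)$ and $r'\in(1,2)$. We have $R(r')<-1+5q|\beta|<0$, and
\[
 R(-r)=(1+r-2r^2-r^3)+q(6\alpha r-5\beta).
\]
The first bracket is positive. If the second is negative, then
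$r^2+r<1+\beta/2$, so $r<2/3$. The first bracket then exceeds $13/27>5q\beta$.
Thus $R(-r)>0$. Finally, $R(-1)=-1+q(5-9\alpha+5\beta)<0$ and $R(3)>0$. So $R$
has its zeros in $(-1,3)$, and $P\preceq R$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Sufficiency.} First let $\Phi$ be a monic polynomial, and let the zeros
of $H$ lie in $S_{\sqrt A}$ with $0<A<h_d^2$. (Lemma~\ref{outer}(b) gives
$Q_d\ge E_d>0$.) Factor $\Phi(L)$ into $A$-quartets and factors $L-\zeta$ with
$\zeta\le A$. These operators commute.

If $H$ is even, or if $d$ is even, all linear factors are safe, and
Proposition~\ref{inv} applies to every factor. If $H$ is odd and $d\ge7$ is
odd, group the unsafe linear factors into $A$-pairs. A leftover factor acts
first, by \eqref{seed}, and Proposition~\ref{inv} applies to the rest. If $H$
is odd and $d=5$, the factors in Lemma~\ref{five} act first, and
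Proposition~\ref{inv} again applies to the rest. In every case
$\Phi(L)x^{n+1}\in\mathcal S$.

In general $\Phi$ has order less than one. By Hadamard's theorem it is the
locally uniform limit of real partial products. Shrinking their zeros slightly
reduces us to the case just treated. The leading coefficients $\Phi(d^2/4)$
and $\Phi(\mu)$ in \eqref{dict} are nonzero, because $h_d<d/2$. So the
conclusions pass to the limit.

\emph{Sharpness.} By \eqref{seed}, interlacing fails for
$H=u^{\epsilon_1}(u^2-\zeta)$ when $\zeta$ slightly exceeds $E_d$ or $O_d$,
respectively.

For $Q_d$, take a minimizer $y_*$ in \eqref{Qd}. One exists, since the
minimized expression tends to infinity at both ends of the range of $y$. Put
$\xi=1/(1+y_*)$, $s_*=s(y_*)$ and
\[
 H(u)=u\bigl((u^2-s_*)^2+\chi(y_*)+\varepsilon\bigr),\qquad\varepsilon>0 .
\]
As $\varepsilon\to0$, its nonzero zeros have $(\Re u)^2\to Q_d$. Let $T$ be
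the corresponding block, $P=Tx^n$ and $R=T[(x-\xi)x^n]$. By \eqref{Fb},
\[
 P(\xi)=\varepsilon\xi^n,\qquad
 R=(x-\xi)P+2x^nw\,\bigl(s_*-s(y)\bigr)\quad\text{near }\xi .
\]
Since $s'(y)<0$ and $dy/dx<0$, we get $(PR'-P'R)(\xi)<0$ for small
$\varepsilon$. This Wronskian is positive for large $x$. The Wronskian of
interlacing polynomials does not change sign, so the quotients do not
interlace.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{size}]
We have already noted that $Q_d\ge E_d$. By \eqref{Qd} and
Lemma~\ref{outer}(a), $A<Q_d$ holds exactly when $\Xi_A>0$ for all $y$ with
$s(y)\le A$. On the curve \eqref{curve},
\[
 \Xi_A=b\bigl[(d-\tfrac52)y^2+(d-4-4A)y-\tfrac32\bigr]+(3d-2)A-(Z+D/2-2A)^2 .
\]
For $d\ge25$, take $y=2/5$ and $A=3d/8+0.425<O_d$. Then $s(y)<0$, and the
terms before the square sum to $-0.01d^3+0.11d^2+3.64d-2.94$. This is negative
for $d\ge26$. For $d=25$ it is $0.56$, while the square exceeds $7$. So
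$Q_d<O_d$.

Now put $A=d/4+a\sqrt d$ with $a$ bounded, and $y=t/\sqrt d$. For large $d$,
the condition $s(y)\le A$ forces $dy\ge3.6$, and so $Z^2\le\frac34b(1+y)^2$.
Hence $\Xi_A>0$ unless $t$ lies in a fixed compact subset of $(0,\infty)$. On
such a set $s(y)<0$ and
\[
 \Xi_A/b=t^2-4at+\tfrac54+O(d^{-1/2}).
\]
The threshold is therefore $a=\sqrt5/4+O(d^{-1/2})$.
\end{proof}

\section{Strictness and an arithmetic application}\label{s7}

\begin{proof}[Proof of Theorem~\ref{strict}]
We use the deformation of remote zeros from \cite[\S8]{Jin}. The source has
zeros $a+\mathrm i\sqrt t$ with $a$ bounded and $t$ arbitrarily large. The
corresponding factor of $\Phi(\lambda)$ is $\lambda+t$ or
$(\lambda+t-a^2)^2+4a^2t$. Let $r\in\{1,2\}$ be its degree. Varying $t$ in
either direction keeps the hypotheses of Theorem~\ref{main}. For bounded
$\lambda$, the logarithmic $t$-derivative of the factor is
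\[
 \text{const}-r\lambda/t^2+O(t^{-3}).
\]
Let $P\ne0$ be a fixed real combination of the two images in \eqref{dict}. It
follows that a linear functional which kills $P$ and all these first
variations of $P$ also kills $LP$.

Suppose $P$ has a zero $\xi\in(0,1)$ of multiplicity $m\ge2$. The double zero
of $P^{(m-2)}$ stays real under variations of both signs. So their first-order
terms vanish at $\xi$, and $(LP)^{(m-2)}(\xi)=0$. But this derivative equals
$-\Delta(\xi)P^{(m)}(\xi)\ne0$. This excludes multiple interior zeros. It also
excludes common interior zeros, since a common zero is a multiple zero of some
combination.

Suppose one of the two images, $P$, has an endpoint zero of multiplicity $m$.
The simple zero of $P^{(m-1)}$ there cannot leave $[0,1]$, so it is
stationary. Hence $(LP)^{(m-1)}$ vanishes at that endpoint. But its value is
$\pm(m-1+\kappa_i)P^{(m)}\ne0$.

The last assertion follows from $h_d^2\ge E_d>d/8$.
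\end{proof}

Let $\Lambda_{\mathbb K}$ be the completed Dedekind zeta function of a number
field $\mathbb K$. The function
$G(u)=(u^2-\frac14)\Lambda_{\mathbb K}(u+\frac12)$ is even, real and entire of
order one, with zeros in $S_{1/2}$. By the theorems of Gauss--Lucas and
Hurwitz, its derivatives also have their zeros in $S_{1/2}$.
Theorem~\ref{strict} therefore extends the comparison of sampling degrees in
\cite[\S9.2]{Jin} to spacings that tend to zero.

\begin{corollary}
Let $m\ge0$, $d\ge4$ and $\delta\ge\sqrt{2/d}$, and put
$H(u)=G^{(m)}(\delta u)$. Then $C_{H,d}$ and $C_{H,d+2}$ have simple zeros in
$(-2,2)$ and strictly interlace.
\end{corollary}

\end{document}
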